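# Amplitude Equations for Electrostatic Waves: pair plasmas and a hierarchy of scaling exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The amplitude equation $\dot A=A\sum_j p_j|A|^{2j}$ for an unstable electrostatic wave in a multi-species Vlasov plasma is studied as the growth rate $\gamma$ tends to zero. The slopes of the distribution functions at the phase velocity, weighted by powers of the charge-to-mass ratios, determine an index $N$. We prove that $|p_j|\le C^j\gamma^{1-4j-\lfloor j/N\rfloor}$ at every order, and that the expansion converges to exact solutions for $|A|\le c\,\gamma^{2+1/(2N)}$. The two estimates of Crawford and Jayaraman follow from the cases $N=1$ and $N=\infty$. An electron-positron plasma with nonzero resonant slope has $N=2$, and its scaling exponent is exactly $9/4$; this settles the problem they left open. With at most three species, the only exponents above the trapping value $2$ are $5/2$ and $9/4$. With more species, infinitely many of the exponents $2+1/(2N)$ occur.

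## I. Introduction

### A. Overview and background

On the unstable manifold of a homogeneous Vlasov equilibrium, the amplitude of a single unstable wave obeys

$$\dot A=A\,p(\sigma),\qquad p(\sigma)=\lambda+\sum_{j\ge1}p_j\sigma^j,\qquad \sigma=|A|^2. \tag{1}$$

The coefficients diverge as $\gamma=\operatorname{Re}\lambda\to0^+$. Their divergences fix the exponent $\beta$ for which the substitution $|A|=\gamma^\beta r(\gamma t)$ gives a regular equation. For fixed ions, Crawford [1] found $p_j=O(\gamma^{1-4j})$ and hence the trapping scaling $\beta=2$. For mobile ions, Crawford and Jayaraman [2] proved $p_j=O(\gamma^{1-5j})$ and showed that $\beta=5/2$ generically. They recovered the smaller bound when the ion distributions are flat at the phase velocity.

The electron-positron plasma fits neither pattern. In [2] it is shown that $p_1\sim\gamma^{-3}$ but $p_2\sim\gamma^{-8}$. This gives only $9/4\le\beta\le5/2$, and the determination of $\beta$ is left as an open problem. The preprint of the earlier letter [3] asserted that the higher coefficients diverge like $\gamma^{-(5j-3)}$, which would force $\beta=5/2$.

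Later work connected these expansions with the single-wave model [4, 5, 6]. Balmforth and Kerswell [7] studied two species by matched asymptotics and simulation. For comparable masses they found that nonlinearity enters at the level predicted in [2], although the growth does not stop there. Cubic equations with memory at the scale $\gamma^{5/2}$ are also known from shear flows and from driven kinetic instabilities [8]. We know of no determination of the pair-plasma exponent, and of no general treatment of the plasmas whose leading cubic singularity vanishes.

Here we attach an index $N\in\{1,2,\dots,\infty\}$ to every plasma and prove that

$$p(\sigma)=\lambda+\gamma\,\mathcal P_\gamma\!\left(\frac{\sigma}{\gamma^4},\frac{\sigma^N}{\gamma^{4N+1}}\right),$$

where $\mathcal P_\gamma$ is holomorphic and bounded on a bidisc independent of $\gamma$ (Section IV). This controls all the coefficients at once and gives $\beta\le2+1/(2N)$. Equality is proved for every plasma with $N=1$ or $N=2$, and for examples with infinitely many other values of $N$ (Section V).

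The mechanism behind $9/4$ is simple. In a pair plasma, the resonant charges of the two species cancel in the odd harmonics and add in the even ones. The second harmonic is not driven at second order, since the relevant integral has no pinching singularity. It first appears at fourth order, and it acts back on the wave at fifth order.

Two known devices make the proof short. We follow the level curves of the distribution function, as in the water-bag model [9] and in related multi-fluid formulations [10]. We also expand in $e^{\gamma t}$ before expanding in $A$, as in the parameterization method for invariant manifolds [11].

### B. Notation

We use the model of [2], with finitely many species:

$$\partial_tF^{(s)}+v\,\partial_xF^{(s)}+\kappa_sE\,\partial_vF^{(s)}=0,\qquad \partial_xE=\sum_s\int F^{(s)}dv. \tag{2}$$

Here $\kappa_s$ is the charge-to-mass ratio, equal to $-1$ for electrons, and $F^{(s)}$ carries the sign of the charge. The spatial period is $2\pi/k$, and $E$ has zero mean. For a neutral equilibrium $F_0(v)$ we write

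$$f=F-F_0,\qquad \eta_s=-k^{-2}\,\partial_vF_0^{(s)}.$$

Integrals without limits are over $\mathbb R$, and $\langle y\rangle=(1+y^2)^{1/2}$. The constants $C,c,\rho>0$ may change from line to line but never depend on $\gamma$.

### C. Linear theory

The spectral function for wavenumber $mk$ is

$$\Lambda_m(z)=1+\frac1{m^2}\int\frac{\sum_s\kappa_s\eta_s(v)}{v-z}\,dv,\qquad \operatorname{Im}z>0.$$

We consider a family of equilibria, labeled by $\gamma\in[0,\gamma_0]$, with the following properties.

- **(A1)** Each $F_0^{(s)}$ is smooth, and it and all its derivatives are bounded and integrable. The map $\gamma\mapsto\eta_s\in H^2(\mathbb R)$ is Lipschitz.
- **(A2)** For $\gamma>0$, $\Lambda_1$ has a root $z_0=v_p+i\gamma/k$, with $v_p$ Lipschitz in $\gamma$. The derivative $\Lambda'=\Lambda_1'(z_0)$ tends to a limit $\Lambda'_c\neq0$ as $\gamma\to0^+$.
- **(A3)** At $\gamma=0$, no $\Lambda_m$ has a root with $\operatorname{Im}z>0$.

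These conditions describe the onset of instability through a simple root, as in [2]. The eigenvalue is $\lambda=-ikz_0$. The equilibrium enters the leading singularities through $\Lambda'_c$ and the real numbers

$$M_r=\sum_s\kappa_s^{\,r}\,\eta_s(v_p)\Big|_{\gamma=0}. \tag{3}$$

The imaginary part of $\Lambda_1(v_p+i0)=0$ gives $M_1=0$.

For $1\le m\le n$, set $\Lambda_{n,m}=\Lambda_m(v_p+in\gamma/mk)$ and $\Lambda_{n,-m}=\overline{\Lambda_{n,m}}$.

**Lemma I.1.** *For small $\gamma$,*

$$|\Lambda_{n,m}|\ge c\quad(|m|\ge2),\qquad |\Lambda_{n,\pm1}|\ge c\gamma\quad(n\ge2).$$

*For fixed $n$ and $m$, $\Lambda_{n,m}\to1-m^{-2}$ and $\Lambda_{n,1}/\gamma\to i(n-1)\Lambda_c'/k$.*

**Proof.** We have $\int\eta/(v-z)\,dv=i\int_0^\infty\hat\eta(w)e^{iwz}dw$. By (A1), $\Lambda_m$ and $\Lambda_m'$ are therefore jointly continuous in $\gamma$ and $z$ up to the real axis. Moreover $\Lambda_m\to1$ uniformly as $m\to\infty$ or $\operatorname{Im}z\to\infty$.

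At $\gamma=0$ and for $m\ge2$, $\Lambda_m(v_p+iw)$ is nonzero for $w>0$ by (A3), and it equals $1-m^{-2}$ at $w=0$. Compactness gives the first bound.

For $m=1$, the same argument applies when $w\ge w_0>0$. If $w_0$ and $\gamma$ are small, integrating $\Lambda_1'$ from $z_0$ gives $|\Lambda_1(v_p+iw)|\ge\frac12|\Lambda_c'|\,|w-\gamma/k|$ for $w\le w_0$. This proves the second bound. The limits follow from continuity. $\square$

## II. Amplitude equation on the unstable manifold

### A. The amplitude and the exponent

As in [2], the amplitude is the projection of $f$ onto the unstable eigenvector:

$$A=-\frac1{\Lambda'}\sum_s\int\frac{f_k^{(s)}}{v-z_0}\,dv.$$

Projecting (2) and integrating by parts gives

$$\dot A-\lambda A=\frac1{\Lambda'}\sum_s\kappa_s\int\frac{(Ef^{(s)})_k}{(v-z_0)^2}\,dv. \tag{4}$$

On the unstable manifold this equation takes the form (1). The field of the wave takes the form

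$$ikE_k=A\,g(\sigma),\qquad g(\sigma)=1+\sum_{j\ge1}g_j\sigma^j,$$

where $g_j$ is the coefficient called $\Gamma_{1,j-1}$ in [2].

We define $\beta$ as the infimum of the numbers $\beta'$ for which $\gamma^{2\beta'j-1}p_j$ and $\gamma^{2\beta'j}g_j$ stay bounded as $\gamma\to0^+$, for every $j\ge1$. Thus the rescaling must regularize both the amplitude equation and the field. The values $5/2$ and $9/4$ found below are the same if the $g_j$ are left out of this definition.

### B. Equations for the level curves

We seek solutions in the form

$$F^{(s)}(x,v+u_s(x,v,t),t)=F_0^{(s)}(v), \tag{5}$$

with $u_s$ bounded and $|\partial_vu_s|\le\frac12$. Differentiation shows that the Vlasov equation holds if

$$\partial_tu_s+(v+u_s)\,\partial_xu_s=\kappa_sE.$$

If $X'$ is bounded, a change of variable and an integration by parts give

$$\int f^{(s)}X'\,dv=k^2\int\eta_s\,[X(v+u_s)-X(v)]\,dv. \tag{6}$$

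We now introduce the variables of the resonant region:

$$\theta=k(x-v_pt),\qquad \tau=\gamma t,\qquad y=\frac{k(v-v_p)}\gamma,$$

$$u_s=\frac\gamma kU_s,\qquad E=\frac{\gamma^2}k\mathcal E,\qquad A=i\gamma^2\alpha(\tau)\,e^{-ikv_pt}.$$

From here on, $\eta_s$ inside an integral over $y$ means $\eta_s(v_p+\gamma y/k)$. Using (6) with $X=v$, the system becomes

$$\partial_\tau U_s+(y+U_s)\,\partial_\theta U_s=\kappa_s\mathcal E,\qquad \partial_\theta\mathcal E=\sum_s\int\eta_sU_s\,dy. \tag{7}$$

Put $P=1/(1+iy)$, and let $[\,\cdot\,]_1$ denote the coefficient of $e^{i\theta}$. Using (6) with $X=-1/(v-z_0)$, equation (4) becomes

$$\frac{d\alpha}{d\tau}-\alpha=\frac{k}{i\gamma\Lambda'}\,Z,\qquad Z=-\sum_s\kappa_s\left[\mathcal E\int\frac{\eta_sP^2U_s}{1+iPU_s}\,dy\right]_1. \tag{8}$$

No approximation has been made in (7) or (8).

## III. Expansions and pinching singularities

### A. Recursion relations

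Let $\mathcal B$ be the complex Banach algebra of series

$$\phi=\sum\phi_{n,m}\,e^{n\tau+im\theta},\qquad n\ge1,\quad|m|\le n,\quad m\equiv n\pmod 2,$$

with norm $\|\phi\|=\sum|\phi_{n,m}|$. Let $\mathcal B_1$ and $\mathcal B_h$ be the subspaces with $|m|=1$ and $|m|\ge2$, and let $\Pi_1$ and $\Pi_h$ be the projections onto them. Fields $\mathcal E$ belong to $\mathcal B_1\oplus\mathcal B_h$.

For series whose coefficients depend on $y$, define

$$\|U\|_\ell=\sum_{n,m}\sup_y\,\langle y\rangle^\ell\left(|U_{n,m}|+|\partial_yU_{n,m}|\right).$$

These norms satisfy $\|UU'\|_{\ell+\ell'}\le\|U\|_\ell\|U'\|_{\ell'}$.

The first equation in (7) reads $U_s=\kappa_sT\mathcal E+K(U_s,U_s)$, where

$$(T\mathcal E)_{n,m}=\frac{\mathcal E_{n,m}}{n+imy},\qquad K(U,U')_{n,m}=-\frac{im}2\,\frac{(UU')_{n,m}}{n+imy}.$$

Since $|m|\le n$, both $m/(n+imy)$ and its $y$-derivative are bounded by $\langle y\rangle^{-1}$. Hence

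$$\|T\mathcal E\|_1\le2\|\mathcal E\|,\qquad \|K(U,U')\|_3\le\|U\|_1\|U'\|_1.$$

In particular, no derivative is lost. The solution is $U_s=\sum_r\kappa_s^{\,r}U^{(r)}[\mathcal E]$, with

$$U^{(1)}=T\mathcal E,\qquad U^{(r)}=\sum_{l=1}^{r-1}K(U^{(l)},U^{(r-l)}). \tag{9}$$

When $U^{(r)}$ is written out, the number of terms is a Catalan number, at most $4^{r-1}$. Therefore

$$\|U^{(r)}\|_3\le8^r\|\mathcal E\|^r\qquad(r\ge2). \tag{10}$$

Set $\mu_r(y)=\sum_s\kappa_s^{\,r}\eta_s$. In Poisson's equation, the term with $r=1$ combines with the left side to produce the spectral function:

$$im\,\Lambda_{n,m}\,\mathcal E_{n,m}=\mathcal N(\mathcal E)_{n,m},\qquad \mathcal N(\mathcal E)=\sum_{r\ge2}\int\mu_r\,U^{(r)}[\mathcal E]\,dy. \tag{11}$$

For $n=1$ both sides vanish, so $\mathcal E_{1,\pm1}$ is free.

The function $Z$ has a similar expansion. With $U=\sum_rU^{(r)}[\mathcal E]$, define

$$W=-\frac{P^2U}{1+iPU}=-P^2U+iP^3U^2+P^4U^3-iP^5U^4+\cdots, \tag{12}$$

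and let $Z^{(r)}[\mathcal E]$ be the part of $[\mathcal EW]_1$ of degree $r$ in $\mathcal E$. Then $Z=\sum_{r\ge2}\int\mu_rZ^{(r)}dy$.

The integrals

$$R^{(r)}=\int U^{(r)}dy,\qquad S^{(r)}=\int Z^{(r)}dy\qquad(r\ge2)$$

depend neither on $\gamma$ nor on the plasma.

**Lemma III.1.** *For $\|\mathcal E\|<\rho$,*

$$\mathcal N=\sum_{r\ge2}\left(M_rR^{(r)}+\gamma\tilde R^{(r)}\right),\qquad Z=\sum_{r\ge2}\left(M_rS^{(r)}+\gamma\tilde S^{(r)}\right). \tag{13}$$

*Each of $R^{(r)},\tilde R^{(r)},S^{(r)},\tilde S^{(r)}$ is a homogeneous polynomial of degree $r$ in $\mathcal E$, with norm at most $C^r\|\mathcal E\|^r$. Moreover,*

$$R^{(2)}[a]=0\qquad\text{for all }a\in\mathcal B_1. \tag{14}$$

**Proof.** By (A1) and (A2), $\mu_r(y)=M_r+\gamma\nu_r(y)$, where $|M_r|\le C^r$ and $|\nu_r|\le C^r\langle y\rangle$. The factor $P^2$ in (12) gives $\|Z^{(r)}\|_3\le C^r\|\mathcal E\|^r$, which is the analogue of (10). Since $\langle y\rangle^{-2}$ is integrable, (13) and the bounds follow.

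To prove (14), consider two terms of $a$. If their wavenumbers are opposite, their product has $m=0$ and is annihilated by $K$. If their wavenumbers are equal, the integrand is a multiple of

$$\frac1{(n+n'\pm2iy)(n\pm iy)(n'\pm iy)}.$$

All its poles lie on one side of the real axis, so the integral is zero. $\square$

### B. The third- and fifth-order integrals

We evaluate the first terms for the field $b_0=e^\tau(e^{i\theta}+e^{-i\theta})$. In this subsection, $U_{n,m}$ denotes a coefficient of $U^{(n)}[b_0]$. We have $U_{n,0}=0$ and $U_{n,-m}=\overline{U_{n,m}}$. With $Q=1/(3+iy)$, the recursion (9) gives

$$U_{1,1}=P,\qquad U_{2,2}=-\tfrac i2P^3,\qquad U_{3,3}=-\tfrac12P^5,$$

$$U_{3,1}=-\tfrac12\bar PP^3Q,\qquad U_{4,2}=i\bar PP^5Q.$$

The last formula uses $P+Q=(4+2iy)PQ$.

All the integrals we need follow from one residue rule. If $\varphi(w)$ is rational, has no poles in $\operatorname{Re}w\ge0$, and vanishes at infinity, then $\frac1{2\pi}\int\bar P^{\,l}\varphi(iy)\,dy$ is the coefficient of $w^{l-1}$ in $\varphi(1-w)$. In particular,

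$$\int U_{3,1}\,dy=-\frac\pi{32},\qquad \int U_{4,2}\,dy=\frac{i\pi}{64}. \tag{15}$$

Apart from the factor $e^{r\tau}$, which we omit, $Z^{(r)}[b_0]=W_{r-1,0}+W_{r-1,2}$. At third order, $W_{2,0}=2iP^4\bar P$ and $W_{2,2}=\frac{3i}2P^5$. Hence

$$S^{(3)}[b_0]=\frac{i\pi}4. \tag{16}$$

At fifth order, the required products are

$$\begin{aligned}
(U^2)_{4,0}&=\tfrac12P^3\bar P^3-P^3\bar P^2Q-P^2\bar P^3\bar Q, &\qquad (U^2)_{4,2}&=-P^4\bar PQ-P^5\bar P,\\
(U^3)_{4,0}&=\tfrac{3i}2\,(P^2\bar P^3-P^3\bar P^2), & (U^3)_{4,2}&=-3iP^4\bar P,\\
(U^4)_{4,0}&=6P^2\bar P^2, & (U^4)_{4,2}&=4P^3\bar P.
\end{aligned}$$

Substitution in (12) gives

$$Z^{(5)}[b_0]=i\left(2P^6\bar P^3-\tfrac{15}2P^7\bar P^2-P^6\bar P^2Q-P^5\bar P^3\bar Q-2P^7\bar PQ-8P^8\bar P\right).$$

The integrals of these six monomials, divided by $2\pi$, are respectively

$$\frac{21}{256},\quad\frac7{256},\quad\frac{13}{1024},\quad\frac{351}{8192},\quad\frac1{512},\quad\frac1{256}.$$

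The fourth is obtained by applying the residue rule to the complex conjugate. Therefore

$$S^{(5)}[b_0]=-\frac{1079\,\pi i}{4096}. \tag{17}$$

Finally, let $h=e^{4\tau}(h_+e^{2i\theta}+h_-e^{-2i\theta})$. The part of $S^{(2)}[b_0+h]$ linear in $h$ is

$$-h_+\int P^2\left(\bar P+\frac1{4+2iy}\right)dy=-\frac\pi2\,h_+. \tag{18}$$

## IV. Singularity structure of the expansion

### A. The index of a plasma

Among the integers $r$ with $M_r\ne0$, let $q_2$ be the least with $r\ge2$, let $q_3$ be the least with $r\ge3$, and let $q_o$ be the least odd one with $r\geq3$. The least element of an empty set is taken to be $\infty$. The *index* $N$ is defined by

$$2N+1=\min(q_o,\;q_2+q_3-1). \tag{19}$$

When finite, the right side is odd. Indeed, if $q_3$ is odd the minimum is $q_o=q_3$, and if $q_3$ is even then so is $q_2$.

The two entries in (19) correspond to the two ways the resonant particles can act on the wave. They can act directly, or they can first generate a harmonic. The next lemma shows that, up to terms of size $\gamma$, nothing happens below degree $2N+1$.

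**Lemma IV.1.** *For $a\in\mathcal B_1$ with $\|a\|<\rho$, the equations (11) with $|m|\ge2$ have a unique small solution $\mathcal E=a+h(a)$ with $h(a)\in\mathcal B_h$. It is holomorphic in $a$, and $\|h(a)\|\le C\|a\|^2$. Furthermore,*

$$\Pi_1\mathcal N(a+h(a))=\sum_{j\ge1}\mathcal N_j(a),\qquad Z(a+h(a))=\sum_{j\ge1}Z_j(a),$$

*where $\mathcal N_j$ and $Z_j$ are homogeneous polynomials of degree $2j+1$ satisfying*

$$\|\mathcal N_j(a)\|+\|Z_j(a)\|\le C^j\|a\|^{2j+1}\times\begin{cases}\gamma,&j<N,\\1,&j\ge N.\end{cases} \tag{20}$$

**Proof.**

1. Replace the explicit factor $\gamma$ in (13) by a complex parameter $\delta$ with $|\delta|<1$. All other dependence on $\gamma$ is left unchanged. Let $D_h$ multiply the $(n,m)$ coefficient by $1/(im\Lambda_{n,m})$. By Lemma I.1, $D_h$ is uniformly bounded on $\mathcal B_h$.

   By Lemma III.1, the map $h\mapsto D_h\Pi_h\mathcal N(a+h)$ is a contraction near zero when $a$ is small. Its fixed point is holomorphic in $(a,\delta)$, and $\|h\|\le C\|a\|^2$.

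2. Let $Y(a,\delta)$ denote either $\Pi_1\mathcal N(a+h)$ or $Z(a+h)$. It is holomorphic, uniformly bounded, and of at least second order in $a$. The translation $\theta\to\theta+\pi$ reverses the sign of $a$ and of the first harmonic of the output. Hence $Y$ is odd in $a$. Cauchy's estimates bound its part of degree $2j+1$ by $C^j\|a\|^{2j+1}$.

3. Now set $\delta=0$. By (14), the fixed-point equation becomes

   $$h=D_h\Pi_h\Big(M_2\big(R^{(2)}[a+h]-R^{(2)}[a]\big)+\sum_{r\ge q_3}M_rR^{(r)}[a+h]\Big).$$

   Thus $\|h\|\le C\|a\|\,\|h\|+C\|a\|^{q_3}$, and so $\|h\|\le C\|a\|^{q_3}$.

   In $Y(a,0)$, the terms that do not contain $h$ have odd $r$, since an even power of $a$ has no first harmonic. These terms are $O(\|a\|^{q_o})$. The terms that contain $h$ are $O(\|a\|^{q_2-1}\|h\|)$. By (19),

   $$Y(a,0)=O(\|a\|^{2N+1}).$$

   If $N=\infty$, then $h$ and $Y(a,0)$ vanish identically.

4. For $j<N$, the part of $Y$ of degree $2j+1$ therefore vanishes at $\delta=0$. Schwarz's lemma in $\delta$ improves its bound by the factor $|\delta|$. Setting $\delta=\gamma$ gives (20). $\square$

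### B. The main result

**Theorem IV.1.** *Assume (A1)–(A3), and let $N<\infty$. For all small $\gamma>0$ there are functions $\mathcal P_\gamma(\xi,\zeta)$ and $\mathcal G_\gamma(\xi,\zeta)$, holomorphic and bounded by $C$ on $|\xi|,|\zeta|<\rho$ and vanishing at the origin, such that*

$$p(\sigma)=\lambda+\gamma\,\mathcal P_\gamma\!\left(\frac\sigma{\gamma^4},\frac{\sigma^N}{\gamma^{4N+1}}\right),\qquad g(\sigma)=1+\mathcal G_\gamma\!\left(\frac\sigma{\gamma^4},\frac{\sigma^N}{\gamma^{4N+1}}\right). \tag{21}$$

*In particular, for all $j\ge1$,*

$$|p_j|\le C^j\gamma^{1-4j-\lfloor j/N\rfloor},\qquad |g_j|\le C^j\gamma^{-4j-\lfloor j/N\rfloor}. \tag{22}$$

*For $|A|\le c\,\gamma^{2+1/(2N)}$, these series describe classical solutions of (2) that tend to $F_0$ as $t\to-\infty$. As $\gamma\to0^+$, the functions $\mathcal P_\gamma(0,\cdot)$ and $\mathcal G_\gamma(0,\cdot)$ converge locally uniformly.*

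*If $N=\infty$, the same conclusions hold with the variable $\zeta$ omitted and $1/N=0$.*

**Proof.** For $N=\infty$, delete every occurrence of $\zeta$ below.

1. **The field.** Write $a=\varepsilon b$, where $b-b_0$ contains only terms with $n\ge3$. Let $D_1$ multiply the $(n,\pm1)$ coefficient, for $n\ge3$, by $\gamma/(\pm i\Lambda_{n,\pm1})$. By Lemma I.1, $D_1$ is uniformly bounded. Put

   $$\xi=\varepsilon^2,\qquad\zeta=\varepsilon^{2N}/\gamma.$$

   The equations (11) with $|m|=1$ become

   $$b=b_0+D_1\Big(\sum_{1\le j<N}\xi^j\,\frac{\mathcal N_j(b)}\gamma+\zeta\sum_{j\ge N}\xi^{j-N}\mathcal N_j(b)\Big). \tag{23}$$

   We now treat $\xi$ and $\zeta$ as independent complex variables. By (20), the bracket has norm at most $C(|\xi|+|\zeta|)$ for $\|b\|\le4$ and small $\xi$. Cauchy's estimates give the same bound for its derivative when $\|b-b_0\|\le1$. For $|\xi|,|\zeta|<\rho$, the right side of (23) is therefore a contraction of the ball $\|b-b_0\|\le1$. Its fixed point is holomorphic in $(\xi,\zeta)$.

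   Time exponents add in every product. By induction, the coefficient of $\xi^l\zeta^{l'}$ in $b$ contains only the exponent $n=2(l+Nl')+1$. Hence

   $$[\mathcal E]_1=\varepsilon e^\tau\,\hat E(\xi e^{2\tau},\zeta e^{2N\tau}),$$

   where $\hat E$ is holomorphic and uniformly bounded, and $\hat E(0,0)=1$.

2. **The distribution functions.** Take $\varepsilon$ real, with $\varepsilon^2<\rho$ and $\varepsilon^{2N}<\rho\gamma$. Uniqueness of the fixed points implies that $\mathcal E$ is real. After decreasing $\rho$, the estimates of Section III A give $\|U_s\|_1\le\frac12$.

   The series may be differentiated once in $y$, and in $\theta$ and $\tau$ for $\tau<0$. Thus $v\mapsto v+u_s$ is a diffeomorphism, and (5) defines a $C^1$ solution of (2). Each $F^{(s)}$ has the same sign as $F_0^{(s)}$. As $t\to-\infty$, the perturbation is the linear mode plus $O(e^{2\gamma t})$, so $\alpha\sim\varepsilon e^\tau$.

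3. **The amplitude.** Split $\sum_jZ_j$ in the same way as the bracket in (23). This gives

   $$\frac{k}{i\gamma\Lambda'}\,Z=\varepsilon e^\tau\,\hat Z(\xi e^{2\tau},\zeta e^{2N\tau}),$$

   where $\hat Z$ is holomorphic and uniformly bounded, and $\hat Z(0,0)=0$. Integrating (8) from $-\infty$ yields $\alpha=\varepsilon e^\tau\hat\alpha(\xi e^{2\tau},\zeta e^{2N\tau})$, where

   $$\hat\alpha=1+\sum_{(l,l')\ne(0,0)}\frac{\hat Z_{ll'}}{2(l+Nl')}\,\xi^l\zeta^{l'}.$$

   On a smaller fixed bidisc, $|\hat\alpha-1|\le\frac12$.

4. **Change of coordinate.** Let $J$ be the product of $\hat\alpha$ and the series with the complex conjugate coefficients. The map

   $$(\xi,\zeta)\mapsto(\xi J,\;\zeta J^N)$$

   is uniformly bounded and tangent to the identity at the origin. It therefore has a holomorphic inverse on a bidisc independent of $\gamma$. Along our solution it sends $(\xi e^{2\tau},\zeta e^{2N\tau})$ to

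   $$\left(|\alpha|^2,\frac{|\alpha|^{2N}}\gamma\right)=\left(\frac\sigma{\gamma^4},\frac{\sigma^N}{\gamma^{4N+1}}\right).$$

   Define $\mathcal P_\gamma$ and $\mathcal G_\gamma$ by composing $\hat Z/\hat\alpha$ and $\hat E/\hat\alpha-1$ with the inverse map. Since $\dot A/A=\lambda+\gamma\hat Z/\hat\alpha$ and $ikE_k/A=\hat E/\hat\alpha$, we obtain (21). Varying $\varepsilon$ and translating in $x$ produces every $A$ in the stated disc.

5. **The coefficients.** Expanding these solutions in $A$ and $\bar A$ gives a formal invariant graph tangent to the unstable eigenspace. Such a graph is unique. Indeed, the recursion of [2] only divides by nonzero multiples of $\gamma$ and inverts operators whose spectral functions are the nonzero numbers $\Lambda_{n,m}$ with $n\ge2$. Our $p_j$ and $g_j$ are therefore the coefficients of [2].

   By (21),

   $$p_j=\gamma^{1-4j}\sum_{0\le l'\le j/N}(\mathcal P_\gamma)_{j-Nl',\,l'}\;\gamma^{-l'}, \tag{24}$$

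   and there is a similar formula for $g_j$. Cauchy's estimates now give (22).

6. **The limit.** At $\xi=0$, only $\mathcal N_N$ and $Z_N$ enter the construction. Each Taylor coefficient in $\zeta$ is then a fixed polynomial in finitely many of the following quantities and their conjugates:
   - $1/\Lambda'$;
   - $\gamma/\Lambda_{n,1}$ with $n\ge3$, and $1/\Lambda_{n,m}$ with $m\ge2$;
   - integrals of $\mu_r$ against fixed rational functions of size $O(\langle y\rangle^{-3})$.

   All of these have limits as $\gamma\to0^+$. Together with the uniform bound, this proves locally uniform convergence. $\square$

### C. Implications of the main result

The bounds (22) give $\beta\le2+1/(2N)$. For $N<\infty$, substitute $|A|=\gamma^{2+1/(2N)}r(\tau)$ in (1) to obtain

$$\frac{dr}{d\tau}=r\left[1+\operatorname{Re}\mathcal P_\gamma\big(\gamma^{1/N}r^2,\;r^{2N}\big)\right]. \tag{25}$$

On a fixed interval of $r$, the right side converges to an analytic vector field as $\gamma\to0^+$. Only the powers $r^{2Nl+1}$ survive in the limit.

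To decide whether the exponent is attained, let $Z_N^c$ and $\mathcal N_N^c$ be the limits of the coefficients of $e^{(2N+1)\tau}$ in $Z_N(b_0)$ and $[\mathcal N_N(b_0)]_1$. They may be computed by dropping $\tilde R^{(r)}$ and $\tilde S^{(r)}$ from (13) and replacing $\Lambda_{n,m}$ by $1-m^{-2}$ for $|m|\ge2$.

**Corollary IV.1.** *If $N<\infty$ and at least one of $Z_N^c$ and $\mathcal N_N^c$ is nonzero, then $\beta=2+1/(2N)$.*

**Proof.** The terms linear in $\zeta$ satisfy

$$(\mathcal P_\gamma)_{01}=\hat Z_{01},\qquad (\mathcal G_\gamma)_{01}=\hat E_{01}-\frac{\hat Z_{01}}{2N}.$$

By (23) and Lemma I.1, $\hat E_{01}\to-k\mathcal N_N^c/(2N\Lambda'_c)$. Formula (24) and its analogue for $g_j$ then give

$$\gamma^{4N}p_N\to\frac{kZ_N^c}{i\Lambda_c'},\qquad \gamma^{4N}p_N+2N\gamma^{4N+1}g_N\to-\frac{k\,\mathcal N_N^c}{\Lambda_c'}. \tag{26}$$

Thus $\gamma^{4N}p_N$ or $\gamma^{4N+1}g_N$ has a nonzero limit. Either possibility forces $\beta\ge2+1/(2N)$. $\square$

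## V. Special cases

### A. The first two exponents

By (19), $N=1$ exactly when $M_3\ne0$. Equations (16) and (26) then give

$$\gamma^4p_1\to\frac{\pi kM_3}{4\Lambda_c'},$$

so $\beta=5/2$. This is the generic result of [2], with the same constant.

Similarly, $N=2$ exactly when $M_3=0$ and at least one of $M_5$ and $M_2M_4$ is nonzero.

**Theorem V.1.** *Every plasma with $N=2$ has $\beta=9/4$, and*

$$\lim_{\gamma\to0^+}\gamma^8p_2=\frac k{\Lambda_c'}\left(\frac{i\pi^2}{192}M_2M_4-\frac{1079\,\pi}{4096}M_5\right)\ne0. \tag{27}$$

**Proof.** In the limit $\gamma\to0^+$, the harmonic field $h(\varepsilon b_0)$ has no quadratic term, by (14). It has no cubic term, because $M_3=0$. By (11) and (15), its coefficient of $\varepsilon^4e^{4\tau+2i\theta}$ is

$$h_+=\frac{M_4\,(i\pi/64)}{2i\cdot\frac34}=\frac{\pi M_4}{96}.$$

At fifth order, $Z$ therefore receives only two contributions: the direct term (17) and the interaction (18). Thus

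$$Z_2^c=-\frac{1079\,\pi i}{4096}M_5-\frac{\pi^2}{192}M_2M_4,$$

and (27) follows from (26). Because the $M_r$ are real, one term in (27) is real and the other imaginary, apart from their common factor. They cannot cancel, and Corollary IV.1 applies. $\square$

### B. An electron-positron plasma

Here $\kappa_s=\pm1$. The relation $M_1=0$ says that $\eta_s(v_p)$ has the same value $\eta_*$ for both species at threshold. Hence $M_r=0$ for odd $r$, and $M_r=2\eta_*$ for even $r$.

**Corollary V.1.** *An electron-positron plasma with $\eta_*\ne0$ has $\beta=9/4$. At all orders,*

$$|p_j|\le C^j\gamma^{1-4j-\lfloor j/2\rfloor},$$

*and $\gamma^8p_2\to i\pi^2k\,\eta_*^2/(48\Lambda_c')$.*

The limit of $\gamma^8p_2$ agrees with the value found in [2] by a different calculation. Its real part is nonzero whenever $\operatorname{Im}\Lambda_c'\ne0$.

The exponent $4j-1+\lfloor j/2\rfloor$ equals $5j-3$ for $j=3$ and $j=4$, but it is strictly smaller for every $j\ge5$. The pattern proposed in [3] therefore fails from the eleventh-order term of the amplitude equation onward.

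### C. At most three species

Let $w(\kappa)$ be the sum of $\eta_s(v_p)$ at threshold over all species with $\kappa_s=\kappa$.

**Corollary V.2.** *Suppose there are at most three distinct nonzero charge-to-mass ratios. If $w$ vanishes at all of them, then $\beta\le2$. Otherwise, $\beta=5/2$ if $M_3\ne0$, and $\beta=9/4$ if $M_3=0$.*

**Proof.** In the first case $N=\infty$. In the remaining case it suffices to show that $M_3=M_5=0$ implies $M_2M_4\ne0$.

The equations $M_1=M_3=M_5=0$ read

$$\sum_{\kappa>0}\kappa\,[w(\kappa)-w(-\kappa)]\,(\kappa^2)^l=0,\qquad l=0,1,2.$$

This is a Vandermonde system with at most three nodes $\kappa^2$, so $w(\kappa)=w(-\kappa)$. The nonzero ratios at which $w\neq0$ thus form a symmetric set with at most three elements, which must be a single pair $\pm\kappa$. Then $M_2M_4=4\kappa^6w(\kappa)^2\ne0$. $\square$

For these plasmas, cancelling the $\gamma^{-4}$ singularity between species never restores the trapping scaling.

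### D. Infinitely many exponents

We first check that arbitrary resonant slopes can be realized. This also shows that the cases above are not empty.

**Lemma V.1.** *Let $\kappa_s$ be nonzero numbers, with both signs represented, and let the real numbers $w_s$ satisfy $\sum_s\kappa_sw_s=0$. There is a neutral family satisfying (A1)–(A3), with $\kappa_sF_0^{(s)}>0$ and a single unstable mode, such that $\eta_s(v_p)=w_s$ at threshold.*

**Proof.** Take $k=1$, and define

$$G(v)=\frac1{2\pi}\sum_\pm\frac1{1+(v\pm2)^2},\qquad \Phi(w)=\frac{4-(1+w)^2}{\big(4+(1+w)^2\big)^2}.$$

Choose $\omega_s>0$ with $\sum\omega_s=1$ and $\sum\omega_s/\kappa_s=0$. Choose an odd function $\varphi\in C_c^\infty(-1,1)$ with $\varphi'(0)=\Phi(0)$ and with small supremum. Set

$$F_0^{(s)}=\frac1{\Phi(\gamma)}\left(\frac{\omega_s}{\kappa_s}G-w_s\varphi\right).$$

This family is neutral, has the required signs, and has $\eta_s(0)=w_s$ at $\gamma=0$. Since $\sum_s\kappa_sF_0^{(s)}=G/\Phi(\gamma)$,

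$$\Lambda_m(z)=1-\frac{(z+i)^2+4}{m^2\,\Phi(\gamma)\,\big((z+i)^2-4\big)^2}.$$

The equation $\Lambda_m=0$ is a quadratic in $(z+i)^2$ with real roots. Any root with $\operatorname{Im}z>0$ therefore has the form $z=iw$, with $\Phi(w)=m^2\Phi(\gamma)$.

For $w\ge0$, $\Phi'$ is negative wherever $\Phi$ is positive. For small $\gamma$, the only solution with $w\geq 0$ is thus $m=1$, $w=\gamma$, and it is simple. This verifies (A1)–(A3), with $v_p=0$. $\square$

Next, in the notation of Section III B, define the universal constants

$$c_j=\int U_{2j+1,1}\,dy\qquad(j\ge1).$$

**Lemma V.2.** *Infinitely many of the $c_j$ are nonzero.*

**Proof.**

1. Let $U=\sum_r\varepsilon^rU^{(r)}[b_0]$ be the response to the prescribed field $2\varepsilon e^\tau\cos\theta$. For small real $\varepsilon$, put

   $$I(\varepsilon)=\frac1{2\pi}\int_0^{2\pi}\!\!\int U^2\big|_{\tau=0}\,dy\,d\theta.$$

   Multiplying the first equation of (7), with $\kappa_s=1$, by $U$ and averaging over $\theta$ gives $(j+1)(U^2)_{2j+2,0}=2\operatorname{Re}U_{2j+1,1}$ for the Taylor coefficients. Hence

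   $$I(\varepsilon)=2\pi\varepsilon^2+\sum_{j\ge1}\frac{2\operatorname{Re}c_j}{j+1}\,\varepsilon^{2j+2}. \tag{28}$$

   By (15), the coefficient of $\varepsilon^4$ is nonzero.

2. Change variable from $y$ to $V=y+U$. The Jacobian does not affect $I$, because $\int U^2\partial_yU\,dy=0$. Consider the particle orbit

   $$\vartheta''=2\varepsilon e^\tau\cos\vartheta,\qquad\vartheta(0)=\theta,\quad\vartheta'(0)=V.$$

   The label $y$ is constant along this orbit and equals $\vartheta'(-\infty)$. Therefore

   $$I(\varepsilon)=\frac1{2\pi}\int_0^{2\pi}\!\!\int\Delta^2\,dV\,d\theta,\qquad \Delta=2\varepsilon\int_{-\infty}^0e^\tau\cos\vartheta\,d\tau. \tag{29}$$

   Whenever $\vartheta'$ stays away from zero, an integration by parts gives

   $$\Delta=2\varepsilon\left[\frac{\sin\theta}V-\int_{-\infty}^0e^\tau\sin\vartheta\left(\frac1{\vartheta'}-\frac{\vartheta''}{\vartheta'^2}\right)d\tau\right]. \tag{30}$$

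3. Formula (29) defines a real-analytic function on all of $\mathbb R$. To see this, fix a real $\varepsilon_0$ with orbit $\vartheta_0$. For complex $\varepsilon$, put $d=\vartheta-\vartheta_0$. As long as $|d|\le|\tau|/2$,

   $$|d''|\le2e^{\tau/2}\big(|\varepsilon-\varepsilon_0|+|\varepsilon_0|\,|d|\big).$$

   Gronwall's inequality gives $|d'|\le4|\varepsilon-\varepsilon_0|\,e^{8|\varepsilon_0|}$. On a disc about $\varepsilon_0$ that is independent of $(\theta,V)$, we therefore have $|\operatorname{Im}\vartheta|\le|\tau|/2$ for all $\tau\le0$.

   On this disc $\Delta$ is holomorphic and bounded, and by (30) it is $O(|V|^{-1})$ for large $|V|$. The integral (29) converges uniformly there, which proves the claim.

4. For real $\varepsilon>0$ we have $|\Delta|\le2\varepsilon$. If $|V|\ge4\varepsilon$, then $|\vartheta'|\ge|V|/2$, and (30) gives $|\Delta|\le8\varepsilon/|V|$. Hence $I(\varepsilon)\le32\varepsilon^3+32\varepsilon$.

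   If only finitely many $c_j$ were nonzero, (28) and analyticity would make $I$ a polynomial of degree at least four on all of $\mathbb R$. This contradicts the last bound. $\square$

**Theorem V.2.** *For infinitely many $N$, there is a plasma with $2N+1$ species and a single unstable mode whose exponent is $\beta=2+1/(2N)$.*

**Proof.** Take any $N$ with $c_N\ne0$. Choose $2N+1$ distinct nonzero ratios $\kappa_s$, including $-1$ and a positive value. The Vandermonde system

$$M_1=\dots=M_{2N}=0,\qquad M_{2N+1}=1$$

determines the slopes $w_s$, and Lemma V.1 provides the equilibria.

For this plasma $q_2=q_3=q_o=2N+1$, so the index is $N$. In the limit $\gamma\to0^+$, the harmonics first affect the wave at degree $4N+1$. Hence $\mathcal N_N^c=c_NM_{2N+1}\ne0$, and Corollary IV.1 applies. $\square$

## VI. Discussion

The results are collected in Table I.

**Table I.** Bounds $|p_j|\le C^j\gamma^{-s_j}$ and the exponent $\beta$.

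| Plasma | $s_j$ | $\beta$ |
|---|---|---|
| $N=1$: $M_3\neq0$ (generic) | $5j-1$ | $5/2$ |
| $N=2$: includes electron-positron with $\eta_*\neq0$ | $4j-1+\lfloor j/2\rfloor$ | $9/4$ |
| $3\le N<\infty$ | $4j-1+\lfloor j/N\rfloor$ | at most $2+1/(2N)$; attained for infinitely many $N$ |
| $N=\infty$: includes fixed or flat ions | $4j-1$ | at most $2$ |

The exponents $5/2$ and $2$ of [2] are the first member and the limit of an infinite sequence. The sequence has a common origin, visible in (23). In trapping units, the resonant particles respond through a convergent series in $|A|/\gamma^2$, and the nearly vanishing spectral function amplifies this response by $1/\gamma$. If cancellations between species postpone the response to degree $2N+1$, nonlinearity becomes important when $(|A|/\gamma^2)^{2N}$ is comparable to $\gamma$.

Two limitations should be noted. First, $\beta$ measures the amplitude at which the wave departs from linear growth. Theorem IV.1 is local in the rescaled amplitude and says nothing about saturation; the simulations of [7] indicate that these two levels can differ. Second, for $N\ge3$ we have not shown that every plasma of index $N$ attains the bound, nor that every such $N$ is realized with $\beta=2+1/(2N)$. The latter would follow if all the constants $c_j$ were nonzero. For any given plasma, Corollary IV.1 provides a sufficient test consisting of finitely many rational integrals.
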